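\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\nd}{\bar d}

\title{A Short Proof of the Vertex-Degree Threshold for\\
Perfect Matchings in $k$-Partite $k$-Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $k\ge4$ and large $n$, Han, Lu, Wang and Yuan determined the
least minimum vertex degree that forces a perfect matching in a
$k$-partite $k$-uniform hypergraph with classes of size $n$. We give a
short proof of their theorem, which also covers the case $k=3$ of Lo
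and Markstr\"om. It uses no absorption, nibble, regularity or
compactness argument. Away from the extremal construction, we enlarge a
matching by a bounded exchange inside a blow-up of a random sample. The
close case and the required stable form of Feige's inequality are both
proved in full. The only results quoted are Farkas' lemma, McDiarmid's
inequality and Erd\H{o}s's theorem on complete partite hypergraphs.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ is a family $E(H)$ of $k$-element subsets, called
\emph{edges}, of a finite set $V(H)$. A family of disjoint edges is a
\emph{matching}, and it is \emph{perfect} if its union is $V(H)$. We
write $e(H)$ for the number of edges, $d_H(v)$ for the number of edges
through a vertex $v$, and $\delta_1(H)$ for the smallest of these
degrees.

Degree conditions for perfect matchings in $k$-graphs have a long
history. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} found the exact
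codegree threshold. For vertex degrees in $3$-graphs, the asymptotic
answer is due to H\`an, Person and Schacht~\cite{HPS}, and the exact one
to K\"uhn, Osthus and Treglown~\cite{KOT} and to Khan~\cite{Khan}. Alon
et al.~\cite{AlonEtAl} and Ferber and Jain~\cite{FJ} linked the general
problem to tail bounds for sums of independent nonnegative random
variables, and in particular to a conjecture of Feige~\cite{Feige}. Fu
et al.~\cite{Fu} and Nie and Wei~\cite{NW} proved that conjecture in
2026, and the remaining exact thresholds followed in~\cite{HLWYexact}.

\subsection{Matchings in $k$-partite $k$-graphs}

Given disjoint \emph{classes} $V_1,\ldots,V_k$, a \emph{transversal} is
a set consisting of one vertex from each class. A $k$-graph on
$V_1\cup\cdots\cup V_k$ is \emph{$k$-partite} if all its edges are
transversals; the other transversals are its \emph{non-edges}. Let
$m'_1(k,n)$ be the least $m$ for which $\delta_1(H)\ge m$ forces a
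perfect matching in every $k$-partite $k$-graph $H$ with classes of
size $n$.

Aharoni, Georgakopoulos and Spr\"ussel~\cite{AGS} asked whether minimum
degree $(1-1/e)n^{k-1}$ is enough. For large $n$, the exact value of
$m'_1(k,n)$ was found by Lo and Markstr\"om~\cite{LM} for $k=3$, by Lu,
Wang and Yuan~\cite{LWY} for $k=4$, and by Han, Lu, Wang and
Yuan~\cite{HLWY} for all $k\ge4$.

The proof in~\cite{HLWY} rests on five substantial results. It starts
from the equality case of Feige's inequality, due to Cao, Liu and
Zhang~\cite{CLZ}, and obtains stability by compactness. It passes from
fractional to perfect matchings by means of a theorem of Aharoni,
Holzman and Jiang~\cite{AHJ}, the nibble theorem of Pippenger and
Spencer~\cite{PS}, and the absorbing lemma of~\cite{LM}. Finally, it
quotes the whole near-extremal case from~\cite{LWY}. The purpose of this
paper is to give a short proof that assumes none of these results.

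\subsection{Extremal constructions and main result}

Fix $k\ge3$, let $n$ be large, and put
\[
 a:=\left\lceil\frac{n-1}{k}\right\rceil,
 \qquad
 D:=(n-a)^{k-2}\bigl((k-1)a+1\bigr).
\]
Take classes of size $n$ and a set $W$ with $a$ vertices in each of
$V_1,\ldots,V_{k-1}$ and $n-1-(k-1)a\le a$ vertices in $V_k$. The edges
of $H'_k(n;n-1)$ are the transversals meeting $W$. There is no perfect
matching, because $|W|=n-1$. A vertex of $V_i\setminus W$ lies in
$\prod_{j\ne i}|V_j\setminus W|$ non-edges, and the largest of these
products is $D$. Thus, in the notation of~\cite{HLWY},
\[
 d_k(n,n-1):=\delta_1\bigl(H'_k(n;n-1)\bigr)=n^{k-1}-D.
\]

\begin{theorem}[\cite{HLWY,LM,LWY}]\label{thm:main}
Let $k\ge3$. If $n$ is sufficiently large in terms of $k$, then
\[
 m'_1(k,n)=d_k(n,n-1)+1.
\]
\end{theorem}

It is convenient to count non-edges. Let $\nd_H(v):=n^{k-1}-d_H(v)$,
and set
\[
 q:=1-\frac1k,\qquad b:=q^{k-1}.
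\]
Then $1/3<b\le4/9$ and $D=bn^{k-1}+O(n^{k-2})$. Throughout, constants
implicit in $O(\cdot)$ depend only on $k$, and $x=y\pm z$ means
$|x-y|\le z$.

Let $H_k^0(n;n)$ consist of the transversals that meet both a fixed set
of $n$ vertices, spread as evenly as possible over the classes, and its
complement. We measure closeness to this $k$-graph by a variant of the
definition in~\cite{HLWY,LWY}. For $U\subseteq V(H)$, a transversal is
\emph{$U$-wrong} if it is an edge contained in $U$, or a non-edge
meeting both $U$ and $V(H)\setminus U$. We say that $H$ is
\emph{$\varepsilon$-close via $U$} if
\[
 |U\cap V_i|=(q\pm\varepsilon)n\ \text{ for all }i\in[k],
 \quad\text{and at most $\varepsilon n^k$ transversals are $U$-wrong.}
\]
It is \emph{$\varepsilon$-close} if such a set $U$ exists.

Like~\cite{HLWY,LWY,RRS}, we treat close and non-close hypergraphs
separately. The main simplification is in the non-close case. We
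partition $V(H)$ into transversals, as many as possible of them edges,
and show that a non-edge in the partition can be repaired by rearranging
boundedly many other members. These members come from a blow-up of a
random sample. In a blow-up, a fractional matching becomes a matching
once its denominators are cleared, so there is nothing to round or to
absorb. The idea of blowing up random samples comes from
Lang~\cite{Lang} and Lang and Sanhueza-Matamala~\cite{LS}. Here we
sample members of the partition rather than vertices, and so a single
blow-up suffices. A second simplification is that stability can be read
off from the proof of Feige's inequality by Milojevi\'c and
Sudakov~\cite{MS}, with no analysis of equality cases.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:fractional} contains the fractional statement and the
tail inequality behind it. Sections~\ref{sec:nonclose}
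and~\ref{sec:close} treat the non-close and close cases, and
Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}.

\section{Perfect fractional matchings}\label{sec:fractional}

Write $\one_A\in\mathbb R^{V(H)}$ for the indicator vector of a set $A$,
and $\one$ for the all-ones vector. A \emph{perfect fractional matching}
is a function $f:E(H)\to[0,1]$ with $\sum_ef(e)\one_e=\one$. We call it
\emph{positive} if every $f(e)$ is a positive rational number.

\begin{theorem}\label{thm:fractional}
For $k\ge3$ and $\varepsilon>0$ there is $\gamma>0$ with the following
property for every $n$. Let $H$ be a $k$-partite $k$-graph with classes
of size $n$ such that $\nd_H(v)\le(b+\gamma)n^{k-1}$ for all $v$. If $H$
is not $\varepsilon$-close, then it has a positive perfect fractional
matching.
\end{theorem}

We deduce this from Feige's inequality with a remainder term, which is
proved in Section~\ref{subsec:tail}.

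\begin{lemma}\label{lem:tail}
Let $X_1,\ldots,X_{k-1}$ be independent nonnegative random variables of
mean $1$, each taking finitely many values, and let $S$ be their sum.
Then
\begin{equation}\label{eq:tail}
 \Pp(S<k)\ge b+\frac1{6k^2}\,\E\bigl[S\one_{\{S<k\}}\bigr].
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:fractional}}

\noindent\textbf{Proof outline.}
As in~\cite{AlonEtAl,HLWY}, duality gives vertex weights, and we apply
the tail inequality to the link of a lightest vertex. The remainder term
forces many weights to be nearly zero, and this gives a large set
containing no edge.

\begin{proof}
Let $\gamma=\xi^2$, where $\xi\ll\varepsilon,1/k$. Let
$\Lambda\subseteq\mathbb R^{V(H)}$ be the space of vectors that sum to
zero on each class, and put $y_e:=\one_e-\one/n\in\Lambda$ for
$e\in E(H)$. Suppose first that the $y_e$ generate $\Lambda$ as a convex
cone. Then $-\sum_ey_e$ is a nonnegative combination of the $y_e$, and
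the coefficients can be taken rational because the vectors are rational.
Hence $\sum_ec_ey_e=0$ for some rationals $c_e\ge1$, and
$f(e):=nc_e/\sum_{e'}c_{e'}$ is as required.

Otherwise, Farkas' lemma gives a nonzero $g\in\Lambda$ with
$\sum_{v\in e}g(v)=\langle g,y_e\rangle\ge0$ for every edge $e$. We show
that $H$ is then $\varepsilon$-close. Scale $g$ so that its minimum is
$-1$, attained at $v_0\in V_k$, say. The weights $w(v):=g(v)+1$ are
nonnegative and have average $1$ on each class. Every edge has total
weight at least $k$, and $w(v_0)=0$.

For $i<k$ choose $x_i\in V_i$ uniformly and independently, and put
$X_i:=w(x_i)$ and $S:=\sum_{i<k}X_i$. If $S<k$, then
$\{x_1,\ldots,x_{k-1},v_0\}$ is a non-edge. So $\Pp(S<k)\le b+\xi^2$,
and Lemma~\ref{lem:tail} gives $\E[S\one_{\{S<k\}}]\le6k^2\xi^2$ as well
as $\Pp(S<k)\ge b$. Therefore
\[
 \Pp(\xi\le S<k)\le6k^2\xi
 \qquad\text{and}\qquad
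 \Pp(S<\xi)\ge b-6k^2\xi\ge\frac14 .
\]
For $i<k$, the event $S-X_i<\xi$ is independent of $X_i$ and has
probability at least $1/4$, so
\[
 \Pp(\xi\le X_i<k-k\xi)\le4\,\Pp(\xi\le S<k)=O(\xi).
\]
By Markov's inequality, every class has at least $(q-O(\xi))n$ vertices
of weight less than $k-k\xi$. It follows that each of the sets
\[
 U_i:=\{v\in V_i:w(v)<\xi\}\quad(i<k),
 \qquad
 U_k:=\{v\in V_k:w(v)<k-k\xi\}
\]
has size at least $(q-O(\xi))n$. A transversal inside their union $U$
has weight less than $k$, so $U$ contains no edge. Thus, for every
$i\in[k]$ and $u\in U_i$,
\[
 (b-O(\xi))n^{k-1}\le\prod_{j\ne i}|U_j|\le\nd_H(u)\le(b+\xi^2)n^{k-1}.
\]
This shows that $|U_j|=(q\pm O(\xi))n$ for all $j$, and that only
$O(\xi)n^{k-1}$ non-edges through $u$ are not contained in $U$. Hence
there are $O(\xi)n^k$ $U$-wrong transversals, and $H$ is
$\varepsilon$-close via $U$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tail}}\label{subsec:tail}

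The reduction to two values below goes back to Feige~\cite{Feige}.
Inequality~\eqref{eq:ms} and the argument for it are taken from
Milojevi\'c and Sudakov~\cite{MS}, who build on Y.~Han's simplification
of Ling's proof~\cite{Ling} of Samuels' conjecture. Our only addition is
to retain the slack in~\eqref{eq:ms}, in a form that survives the
reduction. See Han and Nie~\cite{HN} for a sharp refinement of Feige's
inequality.

\begin{proof}
With the other laws fixed, both sides of~\eqref{eq:tail} are affine in
the law of $X_i$. The laws of mean $1$ on a given finite set form a
polytope defined by nonnegativity and two equations, so its vertices
have at most two atoms. Treating the variables in turn, we may assume
that each takes at most two values.

After subtracting from each $X_i$ its least value, we can write $k-S$ in
the form
\[
 Z=\lambda-Y_1-\cdots-Y_m .
\]
Here $\lambda$ is a constant, the $Y_i$ are independent, $\E Y_i\le1$,
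and $Y_i$ takes exactly two values, $0$ and $h_i>0$. For any $Z$ of this
form with $\delta:=\E Z\ge1$, let $p:=\Pp(Z>0)$ and
$\rho:=\E[Z\mid Z>0]$. Note that $\rho\ge p\rho=\E\max\{Z,0\}\ge\delta$.
We prove by induction on $m$ that
\begin{equation}\label{eq:ms}
 p\ge(1-1/\rho)^{\rho-\delta},
\end{equation}
where $0^0=1$. If $\rho=\delta$, as happens when $m=0$, then $p=1$. So
assume that $\rho>\delta$.

Since $Z-\rho$ differs from $\sum_ih_i\one_{\{Y_i=0\}}$ by a constant,
\[
 0\le\E\bigl[(Z-\rho)^2\mid Z>0\bigr]
 =\sum_ih_i\,\E\bigl[(Z-\rho)\one_{\{Y_i=0\}}\mid Z>0\bigr].
\]
Choose $i$ whose term is nonnegative. The variable $Z':=Z+Y_i$ is
independent of $Y_i$; denote its parameters by $p'$, $\rho'$ and
$\delta'=\delta+\E Y_i$. By the choice of $i$,
\[
 \rho'=\E[Z\mid Z>0,\ Y_i=0]\ge\rho .
\]
Put $\theta:=\rho-\rho'+\E Y_i\le1$. Then
\[
 p\rho=\E\max\{Z,0\}\ge\E\bigl[Z\one_{\{Z'>0\}}\bigr]
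 =p'(\rho'-\E Y_i)=p'(\rho-\theta).
\]
As $p\le p'$, this forces $\theta\ge0$. The induction hypothesis,
Bernoulli's inequality and $\rho'\ge\max\{\rho,\delta'\}$ now give
\[
 p\ge p'(1-\theta/\rho)
 \ge(1-1/\rho')^{\rho'-\delta'}(1-1/\rho)^{\theta}
 \ge(1-1/\rho)^{\rho'-\delta'+\theta}.
\]
The last exponent equals $\rho-\delta$, which proves~\eqref{eq:ms}.

For $Z=k-S$ we have $\delta=1$ and $\rho=k-\E[S\mid S<k]\in[1,k]$. The
function $\psi(x):=(1-1/x)^{x-1}$ is continuous on $[1,k]$, with
$\psi(k)=b$ and
\[
 (\log\psi)'(x)=\log(1-1/x)+1/x\le-\frac1{2k^2}\qquad(1<x\le k).
\]
Hence $p\ge\psi(\rho)\ge b\exp\bigl((k-\rho)/(2k^2)\bigr)\ge
b+(k-\rho)/(6k^2)$. Since $k-\rho\ge\E[S\one_{\{S<k\}}]$, the lemma
follows.
\end{proof}

\section{Hypergraphs not close to
\texorpdfstring{$H_k^0(n;n)$}{the extremal construction}}
\label{sec:nonclose}

Two classical results are needed in this section.

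\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm:erdos}
Let $s,t$ be positive integers and let $c>0$. For large $n$, every
subset of $[n]^s$ of size at least $cn^s$ contains a product
$I_1\times\cdots\times I_s$ with $|I_1|=\cdots=|I_s|=t$.
\end{theorem}

\begin{theorem}[McDiarmid~\cite{McD}]\label{thm:mcd}
Let $Y$ be a function of at most $s$ independent random variables, and
suppose that changing any one of them changes $Y$ by at most $c$. Then
$\Pp(|Y-\E Y|\ge x)\le2\exp(-2x^2/(sc^2))$ for all $x>0$.
\end{theorem}

The next lemma says that a suitable blow-up of $R$ has a perfect
matching after one copy of each vertex of $F$ is removed. It is a simple
instance of the combination of fractional and lattice solutions used by
Keevash and Mycroft~\cite{KM} and by Lang~\cite{Lang}.

\begin{lemma}\label{lem:integer}
Let $R$ be a $k$-partite $k$-graph with classes of size $s$ and
$\delta_1(R)>s^{k-1}/2$, which has a positive perfect fractional
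matching $f$. Let $F\subseteq V(R)$ have equally many vertices in all
classes. Then there are integers $t\ge1$ and $m_e\ge0$ such that
\begin{equation}\label{eq:integer}
 \one_F+\sum_{e\in E(R)}m_e\one_e=t\one .
\end{equation}
\end{lemma}

\begin{proof}
If $u$ and $v$ are in the same class, then by the degree condition some
$(k-1)$-set forms an edge with each of them. So
$\one_{\{u\}}-\one_{\{v\}}$ is a difference of two edge vectors. For any
edge $e_0$, the vector $\one_F-(|F|/k)\one_{e_0}$ is a sum of such
differences. Hence $\one_F=\sum_ec_e\one_e$ for some integers $c_e$.
Take $m_e:=tf(e)-c_e$, where $t$ is a large common multiple of the
denominators of $f$.
\end{proof}

\begin{theorem}\label{thm:nonclose}
For $k\ge3$ and $\varepsilon>0$ there is $\gamma>0$ with the following
property for large $n$. Let $H$ be a $k$-partite $k$-graph with classes
of size $n$ such that $\nd_H(v)\le(b+\gamma)n^{k-1}$ for all $v$. If $H$
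is not $\varepsilon$-close, then it has a perfect matching.
\end{theorem}

\begin{proof}
Choose $1/n\ll1/s\ll\gamma\ll\xi\ll\varepsilon,1/k$. Partition $V(H)$
into transversals $T_1,\ldots,T_n$, as many as possible of them edges.
Suppose for a contradiction that $T_n=\{z_1,\ldots,z_k\}$, with
$z_i\in V_i$, is a non-edge.

\medskip
\noindent\textbf{Step 1: a random sample.}
Choose $(j_1,\ldots,j_s)\in[n]^s$ uniformly at random, and let
$\varphi(i,r)$ be the vertex of $T_{j_r}$ in $V_i$. Call a subset of
$[k]\times[s]$ \emph{scattered} if its elements have distinct second
coordinates. The images under $\varphi$ of the elements of a scattered
set are independent and uniform in their classes. Let $R$ be the
$k$-partite $k$-graph with classes $\{i\}\times[s]$ whose edges are the
scattered transversals $e$ with $\varphi(e)\in E(H)$. Put
\[
 U:=\{v\in V(H):\nd_H(v)\ge n^{k-1}/4\},
 \qquad U':=\varphi^{-1}(U).
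\]
For $i\in[k]$ let $F_i:=\{(h,(i-1)k+h):h\in[k]\setminus\{i\}\}$. These
sets are disjoint, and their union $F$ is scattered and has $k-1$
vertices in each class. Call $(j_1,\ldots,j_s)$ \emph{typical} if
\begin{enumerate}[label=(\roman*)]
\item\label{t1} $j_1,\ldots,j_s,n$ are distinct;
\item\label{t2} $\nd_R(x)/s^{k-1}=\nd_H(\varphi(x))/n^{k-1}\pm\gamma$
for every $x\in V(R)$;
\item\label{t3} the proportion of each class of $R$ that lies in $U'$,
and the proportion of transversals that are $U'$-wrong in $R$, are
within $\gamma$ of the corresponding proportions for $U$ in $H$;
\item\label{t4} $\{z_i\}\cup\varphi(F_i)\in E(H)$ for every $i\in[k]$.
\end{enumerate}

Property~\ref{t4} has probability $\prod_i(d_H(z_i)/n^{k-1})>2^{-k}$,
and~\ref{t1} fails with probability at most $s^2/n$. Properties~\ref{t2}
and~\ref{t3} concern $ks+k+1$ proportions in $R$; for the vertex
$x=(i,r)$ in~\ref{t2} we condition on $j_r$. At most a $k^2/s$ fraction
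of the transversals through any vertex are not scattered, so each
proportion has expectation within $k^2/s\le\gamma/2$ of its target.
Changing one unconditioned index changes it by at most $k/s$. By
Theorem~\ref{thm:mcd}, it misses its target by more than $\gamma$ with
probability at most $2\exp(-\gamma^2s/(2k^2))$. Hence at least
$2^{-k-1}n^s$ sequences are typical.

\medskip
\noindent\textbf{Step 2: a typical sample is not $\xi$-close.}
Suppose that the sequence is typical and $R$ is $\xi$-close via $A$.
By~\ref{t2}, a vertex of $A\setminus U'$ lies in at least
$((q-\xi)^{k-1}-1/4-\gamma)s^{k-1}$ edges contained in $A$. Likewise, a
vertex of $U'\setminus A$ lies in at least
$(1/4-\gamma-(1/k+\xi)^{k-1})s^{k-1}$ non-edges meeting $A$. Since
$b>1/3$ and $k^{1-k}\le1/9$, every vertex of $A\triangle U'$ therefore
lies in at least $s^{k-1}/20$ $A$-wrong transversals. So each class
contains at most $20\xi s$ such vertices, and $R$ is $(20k+1)\xi$-close
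via $U'$. By~\ref{t3}, $H$ is then $\varepsilon$-close via $U$, contrary
to assumption.

\medskip
\noindent\textbf{Step 3: the exchange.}
There are at most $2^{s^k}$ possibilities for $R$, so some set
$\mathcal J$ of at least $2^{-k-1-s^k}n^s$ typical sequences all give
the same $R$. By~\ref{t2}, $\nd_R(x)\le(b+2\gamma)s^{k-1}<s^{k-1}/2$ for
all $x$. Step~2 and Theorem~\ref{thm:fractional} show that $R$ has a
positive perfect fractional matching, and Lemma~\ref{lem:integer} gives
$t$ and $m_e$ satisfying~\eqref{eq:integer}. We take $t$ least possible.
It then depends only on $R$, so it is bounded in terms of $k$ and $s$.

By Theorem~\ref{thm:erdos}, $\mathcal J$ contains a product
$I_1\times\cdots\times I_s$ of sets of size $t$. By~\ref{t1}, these sets
are disjoint and do not contain $n$. For $x=(i,r)\in V(R)$, let
\[
 B_x:=V_i\cap\bigcup_{j\in I_r}T_j ,
\]
so the sets $B_x$ are disjoint and have size $t$. If $e$ is scattered,
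then any choice of one vertex from each $B_x$ with $x\in e$ equals
$\varphi(e)$ for some sequence in the product. The chosen vertices thus
form an edge of $H$ when $e\in E(R)$, and by~\ref{t4} they form an edge
with $z_i$ when $e=F_i$.

Make one such choice for each $F_i$, and $m_e$ choices for each
$e\in E(R)$. By~\eqref{eq:integer}, we can do so using every vertex of
every $B_x$ exactly once. This partitions the union of $T_n$ and the
$T_j$ with $j\in I_1\cup\cdots\cup I_s$ into $st+1$ edges. Replacing
those $st+1$ transversals by these edges increases the number of edges
in the partition, a contradiction.
\end{proof}

\section{Hypergraphs close to
\texorpdfstring{$H_k^0(n;n)$}{the extremal construction}}
\label{sec:close}

The close case was first proved in~\cite{LM} for $k=3$ and in~\cite{LWY}
for $k\ge4$. We give a direct proof along the usual lines
(compare~\cite{KOT}): correct the size of the small side, cover the
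atypical vertices, and match the rest. The exact value of $D$ matters
only in the first step, which is the following lemma. The intersecting
families in its last case already appear in~\cite{LM}, and we handle
them by a standard kernel argument. Put $\alpha:=1/(5k2^{k-1})$.

\begin{lemma}\label{lem:small}
Let $k\ge3$, let $n$ be large, and let $H$ be a $k$-partite $k$-graph
with classes of size $n$ such that $\nd_H(v)<D$ for all $v$. Let $W$ be
a set of $n-t$ vertices, where $t\ge1$, with at most $(n-1)/(k-1)$
vertices in each class. If $G:=H-W$ has maximum degree at most
$\alpha n^{k-1}$, then $G$ has a matching of size $t$.
\end{lemma}

\begin{proof}
Let $w_i:=|W\cap V_i|$, and assume that $w_1$ is the largest of these
numbers. Put $c:=\max\{a,w_1\}\le n/2$ and $j:=c-w_1$. The function
$h(x):=(n-x)^{k-2}((k-1)x+1)$ has derivative
\[
 (n-x)^{k-3}\bigl((k-1)(n-(k-1)x)-(k-2)\bigr),
\]
which is positive for $x\le(n-1)/(k-1)$. So $h(c)\ge h(a)=D$. Writing
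$n-w_i=(n-c)+(c-w_i)$ and expanding, we obtain
\[
 \prod_{i\ge2}(n-w_i)
 \ge(n-c)^{k-2}\Bigl(n-c+\sum_{i\ge2}(c-w_i)\Bigr)
 =h(c)+(t-1-j)(n-c)^{k-2}.
\]
Consequently,
\begin{equation}\label{eq:degree}
 d_G(v)>(t-1-j)(n-c)^{k-2}\qquad\text{for all }v\in V_1\setminus W.
\end{equation}
Moreover, $ka\le n+k-2$ and $kw_1\ge n-t$, so
\begin{equation}\label{eq:j}
 j=\max\{a-w_1,0\}\le1+(t-2)/k .
\end{equation}

If $t=1$, then $j=0$, and $G$ has an edge by~\eqref{eq:degree}. If
$t\ge3$, or if $t=2$ and $j=0$, then $t-1-j\ge t/5$.
Summing~\eqref{eq:degree} over $V_1\setminus W$ then gives
$e(G)\ge(t/5)(n/2)^{k-1}=tk\alpha n^{k-1}$. As an edge meets at most
$k\alpha n^{k-1}$ edges, every maximal matching has size at least $t$.

The case $t=2$, $j=1$ remains. Equality holds in~\eqref{eq:j}, so
$ka=n+k-2$ and $w_i=a-1$ for all $i$. All classes of $G$ thus have size
$N:=n-a+1$, and $D=(N-1)^{k-1}+(k-1)(N-1)^{k-2}$. By the binomial
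theorem,
\[
 \delta_1(G)\ge N^{k-1}-D+1
 \ge\binom{k-1}{2}(N-1)^{k-3}+1\ge2N^{k-3}.
\]
In particular, each vertex of $G$ is avoided by at least
$2(N-1)N^{k-3}$ edges.

Suppose that every two edges of $G$ meet. Call a pair of vertices
\emph{heavy} if it lies in more than $kN^{k-3}$ edges of $G$. Since
three vertices lie in at most $N^{k-3}$ edges, a heavy pair extends to
an edge avoiding any given set of at most $k$ other vertices. So a heavy
pair meets every edge, and hence also every heavy pair. The heavy pairs,
if any, therefore form a star or a triangle, and some vertex $x$ lies in
all but at most one of them. Fix an edge $e$ and, for each $v\in e$, an
edge $e_v$ avoiding $v$. Every edge contains one of the at most $k^2$
pairs $\{v,v'\}$ with $v\in e$ and $v'\in e_v$. Hence at most
$N^{k-2}+k^3N^{k-3}$ edges avoid $x$, a contradiction for large $N$.
\end{proof}

\begin{theorem}\label{thm:close}
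For $k\ge3$ there is $\varepsilon>0$ with the following property for
large $n$. Let $H$ be a $k$-partite $k$-graph with classes of size $n$
such that $\nd_H(v)<D$ for all $v$. If $H$ is $\varepsilon$-close, then
it has a perfect matching.
\end{theorem}

\begin{proof}
Let $\varepsilon=\beta^2$, where $1/n\ll\beta\ll1/k$. Suppose that $H$
is $\varepsilon$-close via $U$, and put $W_0:=V(H)\setminus U$. A vertex
is \emph{bad} if it lies in more than $\beta n^{k-1}$ $U$-wrong
transversals, and \emph{good} otherwise. There are at most $k\beta n$
bad vertices.

Call a vertex \emph{rich} if it lies in at least $\alpha n^{k-1}/2$
edges whose other vertices are all in $U$. A good vertex is rich exactly
when it belongs to $W_0$, so there are $(1\pm O(\beta))n$ rich vertices.
If there are at most $n$, let $W$ be the set of all of them. Otherwise,
let $W$ be a set of $n$ rich vertices that includes all the bad rich
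vertices. In both cases $|W\triangle W_0|=O(\beta)n$, and so
$|W\cap V_i|=(1/k\pm O(\beta))n$ for all $i$.

Call a transversal \emph{standard} if it has exactly one vertex in $W$.
We claim that
\begin{enumerate}[label=(\alph*)]
\item\label{c1} every good vertex lies in $O(\beta)n^{k-1}$ standard
non-edges;
\item\label{c2} every bad vertex lies in at least $\alpha n^{k-1}/4$
standard edges.
\end{enumerate}
When counting transversals through a vertex $v$, we may ignore the
$O(\beta)n^{k-1}$ that have a vertex other than $v$ in $W\triangle W_0$.
If $v$ is good, every remaining standard transversal through $v$ meets
both $U$ and $W_0$: for $v\in W$ this holds because $v\in W_0$, and for
$v\notin W$ because $k\ge3$. This gives~\ref{c1}. For $v\in W$,
statement~\ref{c2} holds because $v$ is rich. A bad vertex $v\notin W$
is not rich, so it lies in at least $(b-\alpha/2-O(\beta))n^{k-1}$
non-edges disjoint from $W$. As $\nd_H(v)<D\le(b+\beta)n^{k-1}$, it lies
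in at most $\alpha n^{k-1}$ standard non-edges. The number of standard
transversals through $v$ is
\[
 \Bigl(\frac{k-1}{k}\,q^{k-2}\pm O(\beta)\Bigr)n^{k-1}
 =(b\pm O(\beta))n^{k-1},
\]
and~\ref{c2} follows.

Let $t:=n-|W|=O(\beta)n$. If $t\ge1$, then no vertex outside $W$ is
rich, so $H-W$ has maximum degree at most $\alpha n^{k-1}$. By
Lemma~\ref{lem:small}, or trivially if $t=0$, there is a matching of
size $t$ in $H-W$. Extend it greedily by standard edges until all bad
vertices are covered. This is possible by~\ref{c2}, since only
$O(\beta)n$ vertices are ever used. The set $V'$ of uncovered vertices
has the same number $n'$ of vertices in each class, all of them good,
and $|W\cap V'|=n'$ by the choice of $t$.

We finish with a cyclic exchange of the kind used by Daykin and
H\"aggkvist~\cite{DH}. Since $|W\cap V'|=n'$, we can partition $V'$ into
standard transversals: put the vertices of $W\cap V'$ in different parts
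and fill the empty places class by class. Choose such a partition with
as many edges as possible, and suppose that a member $T_0$ is a
non-edge. Let $V_i$ be the class containing its vertex of $W$. There are
at least $(n/(2k))^{k-1}$ sequences $T_1,\ldots,T_{k-1}$ of distinct
other members whose vertex of $W$ is also in $V_i$.

Given such a sequence and $0\le j<k$, let $T'_j$ be the transversal
that, for each $h\in[k]$, takes its vertex in $V_h$ from $T_{h+j}$, with
indices modulo $k$. The $T'_j$ are standard and partition
$T_0\cup\cdots\cup T_{k-1}$. For fixed $j$, the transversal $T'_j$
contains a fixed vertex of $T_0$ and determines the sequence.
By~\ref{c1}, only $O(\beta)n^{k-1}$ sequences make some $T'_j$ a
non-edge. So for some sequence all the $T'_j$ are edges, contradicting
the choice of the partition. Thus $V'$ is partitioned into edges, and
these complete a perfect matching of $H$.
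\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:completion}

\begin{proof}
The $k$-graph $H'_k(n;n-1)$ shows that $m'_1(k,n)>d_k(n,n-1)$.
Conversely, let $H$ be a $k$-partite $k$-graph with classes of size $n$
and $\delta_1(H)>d_k(n,n-1)$. Take $\varepsilon$ from
Theorem~\ref{thm:close}, and then $\gamma$ from
Theorem~\ref{thm:nonclose}. For large $n$, every vertex satisfies
$\nd_H(v)<D\le(b+\gamma)n^{k-1}$. Hence $H$ has a perfect matching, by
Theorem~\ref{thm:close} if it is $\varepsilon$-close and by
Theorem~\ref{thm:nonclose} if it is not.
\end{proof}

\medskip
\noindent\textbf{Declaration of the use of generative AI.}
This paper was written by an AI model. Arguments taken from earlier work
are credited where they are used.

\begingroup
\raggedright
\small
\endgroup

\end{document}
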